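\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\disc}{\mathbb{D}}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\M}{M}

\begin{document}
\title{Homogeneous links, Hopf plumbings, signed trees and Lehmer's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the realisation problem for Alexander polynomials of homogeneous knots and links up to a power of one fixed cyclotomic polynomial. For knots the statement is as follows.

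\emph{If $\Delta$ is the Alexander polynomial of any knot, then $(t^2-t+1)^N\Delta$ is the Alexander polynomial of a homogeneous knot for some $N$.}

When $\Delta$ is monic, the knot bounds a plumbing of Hopf bands along a tree. The version for links shows that Lehmer's problem, which has been answered for such plumbings when the signs of the bands are constant or alternating, is equivalent in its full generality to the case of arbitrary signs.
\end{abstract}

\tableofcontents

\section{Introduction}

In 1933 Lehmer asked whether the Mahler measure $\M(P)$ of an integer polynomial $P$ can be greater than $1$ but arbitrarily close to it (\cite{Lehmer}). The least known value above $1$ is $\lambda_0=1.17628\ldots$. For two classes of fibred links, the restriction of this question to Alexander polynomials has been answered by means of Coxeter groups.

\begin{theorem}[\cite{McMullen} with \cite{ACampo}, \cite{Hironaka04}; \cite{HL}]\label{knownthm}
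Let $L$ bound a plumbing of Hopf bands along a tree with at least one edge. If all the bands have the same sign, then $\M(\Delta_L)=1$ or $\M(\Delta_L)\geq\lambda_0$. If adjacent bands always have opposite signs, then $\M(\Delta_L)\geq(3+\sqrt5)/2$.
\end{theorem}

Plumbings with arbitrary signs are studied by Hironaka in \cite{Hironaka11}. Whatever the signs, a plumbing along a tree bounds a link that is homogeneous in the sense of Cromwell (\cite{Cromwell}). It is natural to ask whether Theorem \ref{knownthm} extends to these links and, more broadly, what restrictions homogeneity places on the Alexander polynomial. The corresponding realisation problem for alternating links is Problem 12 of \cite{Fox}, and is still open (see \cite{CFHKT}).

Without the homogeneity condition, realisation is well understood. Seifert characterised the Alexander polynomials of knots (\cite{Seifert}). Monic polynomials were realised by fibred knots by Burde (\cite{Burde}) and by fibred links by Kanenobu (\cite{Kanenobu}), and Stoimenow has given realisations by arborescent knots and links (\cite{Stoimenow}). Silver and Williams reduce Lehmer's problem to the case of fibred hyperbolic knots in lens spaces (\cite{SW}). These results cannot hold as they stand for homogeneous links, because of the following.

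\begin{theorem}[\cite{Cromwell} Corollary 5.1]\label{cromwellthm}
A homogeneous link whose Conway polynomial has degree $n$ and leading coefficient $\pm1$ has crossing number at most $2n$.
\end{theorem}

Thus only finitely many monic polynomials of each degree occur. Melvin and Morton have also found restrictions on the polynomials of Hopf plumbings of genus two (\cite{MM}). We show that every restriction of this kind disappears on multiplying by a power of a single cyclotomic polynomial.

\begin{theorem}\label{mainthm}
Let $P\in\Z[t]$ be a reciprocal polynomial of even degree, with leading coefficient $a$.
\begin{itemize}
\item[(1)] For some $N\geq0$ there is a homogeneous link with Alexander polynomial $(t-1)^NP(t)$.
\item[(2)] If $P(1)\neq0$ then for some $N\geq0$ there is a two-component homogeneous link with Alexander polynomial $(t-1)(t^2-t+1)^NP(t)$.
\item[(3)] If $P(1)=\pm1$ then for some $N\geq0$ there is a homogeneous knot with Alexander polynomial $(t^2-t+1)^NP(t)$.
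\end{itemize}
In each case the link bounds a plumbing, along a tree, of Hopf bands and one unknotted annulus with $|a|$ full twists. It is fibred if $|a|=1$.
\end{theorem}

The condition in (3) is satisfied by the Alexander polynomial of every knot. Since the extra factors have Mahler measure $1$, we obtain the following, in which $\theta_0=1.3247\ldots$ is the real zero of $t^3-t-1$.

\begin{theorem}\label{lehmerthm}
Every number in $(1,\theta_0)$ that is the Mahler measure of an integer polynomial is equal to $\M(\Delta_L)$ for some fibred, homogeneous, two-component link $L$ that bounds a plumbing of Hopf bands along a tree. In particular, Lehmer's problem is equivalent to its restriction to these links.
\end{theorem}

So extending Theorem \ref{knownthm} to arbitrary signs, with any lower bound greater than $1$, is exactly as hard as Lehmer's problem. We do not answer Lehmer's question itself, and we do not settle the alternating case.

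The proof attaches a rational function to each rooted tree. These functions add when trees are joined at a common vertex. This is Conway's calculus of tangle fractions (\cite{Conway}), and sums of the same type are used by Salez to show that every totally real algebraic integer is an eigenvalue of a tree (\cite{Salez}). The difficulty is that each tree used also contributes its own polynomial as an unwanted factor. Our main step is to find trees whose polynomials are powers of a fixed one, but whose rational functions generate all the functions we need.

Section \ref{prelimsec} fixes notation. In Section \ref{alexsec} we build a homogeneous diagram from a weighted tree and calculate its polynomial. The trees just mentioned are constructed in Section \ref{blockssec}. Theorems \ref{mainthm} and \ref{lehmerthm} are proved in Section \ref{proofsec}, which ends with an account of what the method leaves open.

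\section{Preliminaries}\label{prelimsec}

\subsection{Links and polynomials}

\begin{convention}
Links are oriented and lie in $\mathbb{S}^3$. The Alexander polynomial $\Delta_L$ is the one-variable polynomial, and is considered up to multiplication by $\pm t^k$.
\end{convention}

\begin{definition}
Let $W$ be a Seifert matrix for a link $L$, and put $z=x-x^{-1}$. The \textit{Conway polynomial} of $L$ is $\nabla_L(z)=\det(xW-x^{-1}W^T)$. Setting $x^2=t$ gives $\Delta_L(t)$.
\end{definition}

\begin{lemma}[see \cite{Lickorish} Chapter 8]\label{componentslemma}
If $L$ has $c$ components then $\nabla_L\in z^{c-1}\Z[z^2]$.
\end{lemma}

\begin{definition}
A non-zero polynomial $P\in\Z[t]$ of degree $n$ is \textit{reciprocal} if $P(t)=t^nP(t^{-1})$.
\end{definition}

\begin{remark}\label{premark}
Suppose $P$ is reciprocal of degree $2d$. Then $t^{-d}P(t)$ is an integer polynomial in $t+t^{-1}=z^2+2$. Hence $t^{-d}P(t)=p(z^2)$ for an integer polynomial $p$ of degree $d$. The leading coefficients of $p$ and $P$ agree, and $p(0)=P(1)$. Up to units, $z$ corresponds to $t-1$, and $1+z^2$ to $t^2-t+1$.
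\end{remark}

\begin{definition}
The \textit{Mahler measure} of $P(t)=a\prod_i(t-\alpha_i)$ is
\[
\M(P)=|a|\prod_i\max\{1,|\alpha_i|\}.
\]
\end{definition}

It is multiplicative, and is at least $1$ on non-zero integer polynomials.

\begin{theorem}[\cite{Smyth}]\label{smyththm}
If $P\in\Z[t]$ is monic and irreducible, and $1<\M(P)<\theta_0$, then $P$ is reciprocal.
\end{theorem}

\subsection{Homogeneous links}

\begin{definition}[\cite{Cromwell}]
The \textit{Seifert graph} of a link diagram has a vertex for each Seifert circle, and an edge for each crossing, joining the two circles that meet there. Each edge carries the sign of its crossing. The diagram is \textit{homogeneous} if, within each block (maximal connected subgraph with no cut vertex of its own) of this graph, all edges have the same sign. A link is \textit{homogeneous} if it has such a diagram.
\end{definition}

\begin{theorem}[\cite{Stallings}]\label{stallingsthm}
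A surface obtained from a disc by successively plumbing on Hopf bands is a fibre surface for its boundary.
\end{theorem}

\subsection{Trees}

\begin{convention}
A \textit{forest} $F$ will mean a finite graph with no cycles, together with a non-zero integer \textit{weight} $n_v$ at each vertex $v\in\V(F)$. A \textit{tree} is a non-empty connected forest. We write $F-v$ for the forest given by deleting $v$ and the edges that meet it.
\end{convention}

\begin{definition}
A \textit{matching} in a forest $F$ is a set of edges, no two of which share an endpoint. Define
\[
\nabla(F)=\sum_{\mathcal{M}}\ \prod_{v\text{ not met by }\mathcal{M}}n_vz,
\]
where $\mathcal{M}$ runs over all matchings, including the empty one. The empty forest has $\nabla=1$.
\end{definition}

\begin{remark}
The empty matching is the only one to contribute in degree $|\V(F)|$. Thus $\nabla(F)\neq0$.
\end{remark}

\section{The Alexander polynomial}\label{alexsec}

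\subsection{The diagram of a tree}

We describe plumbings by chord diagrams, as in \cite{Hironaka04}.

\begin{lemma}\label{chordlemma}
Let $T$ be a tree and $\disc$ a round disc in the plane. There are straight chords $c_v$ of $\disc$ for $v\in\V(T)$, with distinct endpoints, such that $c_u$ meets $c_v$ for $u\neq v$ exactly when $u$ and $v$ are adjacent.
\end{lemma}
\begin{proof}
Use induction on $|\V(T)|$. Given chords for $T-v$, where $v$ is a leaf adjacent to $u$, take $c_v$ to be a short chord cutting off one endpoint of $c_u$.
\end{proof}

\begin{construction}
Let $C=\partial\disc$, with an orientation. Divide $\V(T)$ into \textit{inner} and \textit{outer} vertices so that each edge joins an inner vertex to an outer one. For inner $v$ put $\rho_v=c_v$. The chords of the outer vertices are pairwise disjoint, so for outer $v$ we can choose disjoint arcs $\rho_v$ outside $\disc$, with the same endpoints as $c_v$. All the arcs $\rho_v$ are then disjoint.

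For each $v$, delete from $C$ a short interval around each endpoint of $\rho_v$. Join the resulting ends by two strands that run along $\rho_v$ and twist about each other with $2|n_v|$ crossings. The orientation of $C$ extends over these strands, making them antiparallel. The direction of twisting will be fixed below.

Call this diagram $D(T)$, and its link $L(T)$.
\end{construction}

\begin{lemma}\label{homogeneouslemma}
The diagram $D(T)$ is homogeneous.
\end{lemma}
\begin{proof}
The Seifert circles are $C$ and, for each $v$, a row of $2|n_v|-1$ small circles along $\rho_v$. The Seifert graph is therefore a union of cycles, one of length $2|n_v|$ for each $v$, meeting only at the vertex $C$. These cycles are the blocks. The crossings in any one of them lie in a single twist, and so have the same sign.
\end{proof}

Let $R(T)$ be the surface given by Seifert's algorithm, where $C$ bounds $\disc$ and the small discs inside $C$ lie above $\disc$. The discs and half-twisted bands along $\rho_v$ make up a single band attached to $\disc$. Let $\gamma_v$ be the closed curve that runs along $c_v$ and back through this band. A neighbourhood of $\gamma_v$ in $R(T)$ is an unknotted annulus $A_v$ with $|n_v|$ full twists. Fix the direction of twisting so that the Seifert matrix of $A_v$ is $(n_v)$.

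The surface $R(T)$ is obtained from $\disc$ by plumbing on the annuli $A_v$ along the chords $c_v$, those with $v$ inner from above and those with $v$ outer from below. This is a plumbing along the tree $T$. By Theorem \ref{stallingsthm}, $L(T)$ is fibred when every weight is $\pm1$.

\subsection{Matchings}

The following formula is well known for plumbings along trees. We include the proof.

\begin{proposition}\label{matchingprop}
For any tree $T$ we have $\nabla_{L(T)}=\nabla(T)$.
\end{proposition}
\begin{proof}
The curves $\gamma_v$ form a basis of $H_1(R(T))$. Let $W$ be the Seifert matrix in this basis, so that $W_{vv}=n_v$.

If $u$ and $v$ are distinct and not adjacent, then $\gamma_u$ and $\gamma_v$ have disjoint projections to the plane. Hence $W_{uv}=W_{vu}=0$.

Suppose $u$ and $v$ are adjacent, with $u$ inner. Then $\gamma_u$ and $\gamma_v$ meet once, transversely, at $c_u\cap c_v$. Hence $W_{uv}-W_{vu}=\pm1$. If $\gamma_u$ is pushed off $R(T)$ in the direction that is upwards along $\disc$, it passes over $\gamma_v$ wherever their projections cross. Thus one of $W_{uv},W_{vu}$ is $0$, and the other is $\pm1$.

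Put $X=xW-x^{-1}W^T$. We have $X_{vv}=n_vz$, and $X_{uv}X_{vu}=-1$ for each edge $uv$. All other entries are $0$. As $T$ has no cycles, a permutation contributes to $\det X$ only if it is a product of disjoint transpositions along edges of $T$. Each transposition contributes the factor $-X_{uv}X_{vu}=1$, and each fixed vertex $v$ the factor $n_vz$.
\end{proof}

\section{Building blocks}\label{blockssec}

\subsection{Joining and cancelling}

\begin{definition}
The \textit{fraction} of a forest $F$ at a vertex $r$ is
\[
h(F,r)=\frac{\nabla(F-r)}{\nabla(F)}\in\mathbb{Q}(z).
\]
\end{definition}

\begin{lemma}\label{joinlemma}
Let $F_0,F_1,\dots,F_k$ be disjoint forests, with vertices $r_i\in\V(F_i)$. Form $F$ from their union by adding an edge from $r_0$ to $r_i$ for $1\leq i\leq k$. Then
\[
\nabla(F)=\Bigl(\nabla(F_0)+\nabla(F_0-r_0)\sum_{i=1}^k h(F_i,r_i)\Bigr)\prod_{i=1}^k\nabla(F_i).
\]
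\end{lemma}
\begin{proof}
A matching contains at most one of the new edges. Those containing none contribute $\nabla(F_0)\prod_{j\geq1}\nabla(F_j)$. Those containing $r_0r_i$ contribute $\nabla(F_0-r_0)\nabla(F_i-r_i)\prod_{j\geq1,\,j\neq i}\nabla(F_j)$.
\end{proof}

\begin{definition}
The \textit{reflection} $\overline{F}$ of a forest $F$ is given by negating every weight.
\end{definition}

\begin{lemma}\label{reflectlemma}
We have $\nabla(\overline{F})=(-1)^{|\V(F)|}\nabla(F)$ and $h(\overline{F},r)=-h(F,r)$.
\end{lemma}
\begin{proof}
The number of vertices missed by a matching has the same parity as $|\V(F)|$. This gives the first formula. Applying it to both $F$ and $F-r$ gives the second.
\end{proof}

It follows that a tree and its reflection, joined at the same vertex, cancel in the sum in Lemma \ref{joinlemma}. They no longer cancel once a vertex is deleted from one of them. This is how we will produce new fractions while keeping control of $\nabla$.

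\begin{lemma}\label{cancellemma}
Let $T$ and $B$ be trees, with vertices $r$ and $b$ respectively. Form a tree $T'$ from the disjoint union of $T$, $B$ and $\overline{B}$ by joining $r$ to the vertex $b$ in each of $B$ and $\overline{B}$. Then
\[
\nabla(T')=\pm\nabla(T)\nabla(B)^2.
\]
For $v\in\V(B)$, put $\delta_v=\nabla(B-v-b)/\nabla(B)$ if $v\neq b$, and put $\delta_b=0$. Then
\[
h(T',v)=h(B,v)+\bigl(\delta_v-h(B,v)h(B,b)\bigr)h(T,r).
\]
\end{lemma}
\begin{proof}
By Lemmas \ref{joinlemma} and \ref{reflectlemma}, $\nabla(T')=\nabla(T)\nabla(B)\nabla(\overline{B})$. This proves the first statement.

The forest $T'-v$ is the union of $T$, $B-v$ and $\overline{B}$, together with the edge from $r$ to $\overline{B}$ and, if $v\neq b$, the edge from $r$ to $B-v$. The same two lemmas give
\[
\frac{\nabla(T'-v)}{\nabla(\overline{B})}=\nabla(T)\nabla(B-v)+\nabla(T-r)\bigl(\delta_v\nabla(B)-\nabla(B-v)h(B,b)\bigr).
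\]
Now divide by $\nabla(T)\nabla(B)$.
\end{proof}

\subsection{Two families of trees}

\begin{definition}
Let $B_1$ be a single vertex, and let $B_2$ be a single edge, with all weights equal to $1$. Thus $\nabla(B_1)=z$ and $\nabla(B_2)=1+z^2$. The corresponding links are a Hopf link and a trefoil.

For $i=1,2$, let $\mathcal{T}_i$ be the set of trees $T$ with all weights $\pm1$ such that $\pm\nabla(T)$ is a power of $\nabla(B_i)$ with positive exponent. Let $\mathcal{A}_i\subseteq\mathbb{Q}(z)$ be the set of finite sums of fractions $h(T,r)$, where $T\in\mathcal{T}_i$ and $r\in\V(T)$.
\end{definition}

\begin{remark}
By Lemma \ref{reflectlemma}, $\mathcal{T}_i$ is closed under reflection and $\mathcal{A}_i$ is an additive group. By Lemma \ref{cancellemma}, if $T\in\mathcal{T}_i$ and $B=B_i$ then $T'\in\mathcal{T}_i$.
\end{remark}

\begin{convention}
From now on $u=1/(1+z^2)$. Note that $z^2u=1-u$.
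\end{convention}

\begin{proposition}\label{spanprop}
We have $z^{-1}\Z[z^{-2}]\subseteq\mathcal{A}_1$ and $zu\,\Z[u]\subseteq\mathcal{A}_2$.
\end{proposition}
\begin{proof}
The fraction of $B_1$ is $z^{-1}$, so $z^{-1}\in\mathcal{A}_1$. Let $h=h(T,r)$ with $T\in\mathcal{T}_1$. Lemma \ref{cancellemma}, with $B=B_1$, gives
\[
h(T',b)=z^{-1}-z^{-2}h.
\]
Hence $z^{-2}h\in\mathcal{A}_1$. Since such fractions $h$ generate $\mathcal{A}_1$, this group is closed under multiplication by $z^{-2}$. The first inclusion follows.

Let $b$ and $v$ be the vertices of $B_2$. Then $h(B_2,b)=h(B_2,v)=zu$, so $zu\in\mathcal{A}_2$. In addition, $\delta_v=u$. Let $h=h(T,r)$ with $T\in\mathcal{T}_2$. Lemma \ref{cancellemma}, with $B=B_2$, gives
\[
h(T',b)=zu-z^2u^2h,\qquad h(T',v)=zu+(u-z^2u^2)h.
\]
Hence $uh=h(T',v)-h(T',b)\in\mathcal{A}_2$. Thus $\mathcal{A}_2$ is closed under multiplication by $u$, and the second inclusion follows.
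\end{proof}

\begin{corollary}\label{realisecor}
Let $T_0$ be a tree with a vertex $r_0$, and let $h\in\mathcal{A}_i$. There are arbitrarily large $m\in\mathbb{N}$ for which some tree $T$, obtained from $T_0$ by adding vertices of weight $\pm1$, satisfies
\[
\nabla(T)=\pm\nabla(B_i)^m\bigl(\nabla(T_0)+h\,\nabla(T_0-r_0)\bigr).
\]
\end{corollary}
\begin{proof}
Write $h=\sum_j h(T_j,r_j)$ with $T_j\in\mathcal{T}_i$. Join each $r_j$ to $r_0$ and apply Lemma \ref{joinlemma}. Adding $B_i$ and $\overline{B_i}$ to the list of trees leaves the sum unchanged and increases $m$ by $2$.
\end{proof}

\section{Proof of the realisation theorem}\label{proofsec}

\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
In case (3), replace $P$ by $-P$ if necessary so that $P(1)=1$. Let $\deg P=2d$, and let $p(s)=\sum_{j=0}^d p_js^j$ be as in Remark \ref{premark}. Then $p_d=a$ and $p_0=P(1)$. Define
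\[
q(u)=\sum_{j=0}^d p_j(1-u)^ju^{d-j}\in\Z[u].
\]
Then $q(u)=u^dp(z^2)$, while $q(0)=a$ and $q(1)=P(1)$.

In each case we will find a tree $T$ with one vertex of weight $a$ and all other weights $\pm1$. By Lemma \ref{homogeneouslemma} the link $L(T)$ is homogeneous, and it bounds the plumbing $R(T)$, which has the stated form. It is fibred if $|a|=1$, by Theorem \ref{stallingsthm}. By Proposition \ref{matchingprop}, it only remains to arrange the correct value of $\nabla(T)$.

(1) Let $T_0$ be a single vertex $r_0$ of weight $a$. Then $\nabla(T_0)=az$ and $\nabla(T_0-r_0)=1$. Put
\[
h=z^{1-2d}p(z^2)-az.
\]
This lies in $z^{-1}\Z[z^{-2}]$, and so in $\mathcal{A}_1$ by Proposition \ref{spanprop}. Corollary \ref{realisecor} gives a tree $T$ with $\nabla(T)=\pm z^{m+1-2d}p(z^2)$, where we may take $m\geq2d$.

(2) Use the same $T_0$, and put $h=z(q(u)-a)$. Since $q(0)=a$, we have $h\in zu\,\Z[u]\subseteq\mathcal{A}_2$. Corollary \ref{realisecor} gives a tree $T$ with
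\[
\nabla(T)=\pm(1+z^2)^mzq(u)=\pm z(1+z^2)^{m-d}p(z^2),
\]
where $m\geq d$. The coefficient of $z$ is $\pm P(1)\neq0$. By Lemma \ref{componentslemma}, $L(T)$ has exactly two components.

(3) Let $T_0$ be an edge joining a vertex $r_0$ of weight $a$ to a vertex of weight $1$. Then $\nabla(T_0-r_0)=z$ and
\[
\nabla(T_0)=az^2+1=\frac{a(1-u)+u}{u}.
\]
The integer polynomial $q(u)-a(1-u)-u$ vanishes at $u=0$ and at $u=1$. It therefore equals $u(1-u)f(u)$ for some $f\in\Z[u]$. Put $h=zuf(u)\in\mathcal{A}_2$. Then
\[
\nabla(T_0)+zh=\frac{a(1-u)+u}{u}+(1-u)f(u)=\frac{q(u)}{u}.
\]
Corollary \ref{realisecor} gives a tree $T$ with $\nabla(T)=\pm(1+z^2)^{m+1-d}p(z^2)$, where $m\geq d$. The constant term is non-zero, so $L(T)$ is a knot by Lemma \ref{componentslemma}.
\end{proof}

\begin{remark}
The proof is constructive. For example, take $P=t^4-4t^3+7t^2-4t+1$, so that $p(z^2)=z^4+1$. In case (1) we need $h=z^{-3}=z^{-1}-(z^{-1}-z^{-3})$. The resulting tree is the path with weights $1,1,-1,-1,1$, which has $\nabla=z(z^4+1)$.
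\end{remark}

\begin{proof}[Proof of Theorem \ref{lehmerthm}]
Let $Q\in\Z[t]$ satisfy $1<\M(Q)<\theta_0$. As $\theta_0<2$, we may assume $Q$ is monic. Let $P$ be the product, with multiplicity, of the monic irreducible factors of $Q$ that have Mahler measure greater than $1$. Then $\M(P)=\M(Q)$.

Each of these factors has measure less than $\theta_0$, and so is reciprocal by Theorem \ref{smyththm}. Being irreducible and different from $t\pm1$, it does not vanish at $\pm1$. A reciprocal polynomial of odd degree vanishes at $-1$, so each factor has even degree. Thus $P$ is monic and reciprocal of even degree, and $P(1)\neq0$.

Theorem \ref{mainthm}(2) now gives a link $L$ of the required type with $\M(\Delta_L)=\M(P)=\M(Q)$. Whether the Mahler measures of integer polynomials accumulate at $1$ depends only on the values in $(1,\theta_0)$, so the last statement follows.
\end{proof}

\begin{corollary}
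The Alexander polynomials of homogeneous knots have the same set of Mahler measures as those of all knots. The same holds when both classes are restricted to fibred knots.
\end{corollary}
\begin{proof}
The Alexander polynomial $P$ of a knot is reciprocal of even degree with $P(1)=\pm1$, and it is monic up to sign if the knot is fibred. Apply Theorem \ref{mainthm}(3).
\end{proof}

\subsection{Limitations of the proof}

The cyclotomic factor in Theorem \ref{mainthm} cannot be removed. By Theorem \ref{cromwellthm}, its exponent cannot even be bounded in terms of the degree of $P$. We therefore do not obtain a description of the exact set of Alexander polynomials of homogeneous links.

Theorem \ref{lehmerthm} needs links with two components, since the Alexander polynomial of a knot takes the value $\pm1$ at $1$. We do not know whether Lehmer's problem reduces to polynomials with this property.

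Finally, Theorem \ref{mainthm} is false for alternating links. A non-zero Alexander polynomial of an alternating link has coefficients that alternate in sign (\cite{Crowell}, \cite{Murasugi}), and so has no negative real zero. For instance, it is never divisible by $t^2+3t+1$. Our argument escapes this obstruction by joining arbitrarily many trees of both signs at the single vertex $r_0$. That step is not available for alternating diagrams, and we have found no substitute for it for closed homogeneous braids. We have not been able to decide whether Lehmer's problem reduces to either of these smaller classes.

\end{document}
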